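\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[defi]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\title{Click rates for the tournament ratchet\\ in all parameter regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Muller's ratchet with tournament selection, each of $N$ individuals acquires deleterious mutations at rate $m_N$ and has the selective advantage $s_N$ over all individuals with a higher load. The click rate has so far been known in a metastable regime with $m_N<s_N$, where the clicks form a Poisson process. We determine it, up to asymptotic equivalence, for arbitrary sequences $(m_N,s_N)$. Two lower bounds are always valid: the inverse of the expected time of the first click, and the speed of the minimum of a branching random walk. We prove that the larger of them is asymptotically exact if and only if $(Nm_N,Ns_N)$ has no accumulation point in $(0,\infty)^2$. In the critical window the clicks converge to a renewal process governed by a logistic Feller diffusion, which proves the polynomial case of a rule of thumb of Igelbrink, Gonz\'alez Casanova, Smadi and Wakolbinger. Above this window we find a second transition, and for a fixed ratio $m_N/s_N>1$ we obtain a Brunet--Derrida correction with its exact constant. The main tool is an estimate for the size of the new best class at a click on the ancestral selection graph.
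\end{abstract}

\noindent{\bf Keywords:} Muller's ratchet; click rate; tournament selection; ancestral selection graph; logistic Feller diffusion; branching random walk.\\
{\bf MSC:} Primary 60K35; secondary 92D15, 60J80.

\section{Introduction}

A finite population without recombination or back mutation cannot recover its least loaded class once this class has been lost by chance. The mechanism is known as {\em Muller's ratchet} \cite{M64}, and each such loss is a {\em click}. In the classical model the selective advantage of an individual is proportional to the difference of the loads. See \cite{EPW09} for predictions on the click rate of that model, and \cite{HPW26} for recent work.

Gonz\'alez Casanova, Smadi and Wakolbinger \cite{GSW23} introduced the {\em tournament ratchet}, in which only the order of the loads matters. There are $N$ individuals with types in $\N_0$, subject to three mechanisms.

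\smallskip\noindent{\bf Resampling.} For each ordered pair $(i,j)$, individual $j$ takes the type of $i$ at rate $\frac1{2N}$.

\smallskip\noindent{\bf Selection.} If $i$ has a smaller type than $j$, this happens at the additional rate $\frac{s_N}N$.

\smallskip\noindent{\bf Mutation.} The type of each individual goes up by one at rate $m_N$.

\smallskip\noindent
We are interested in two questions.
\begin{enumerate}
\item[A.] How does the click rate depend on $N$, $m_N$ and $s_N$?
\item[B.] What do the click times look like on their own timescale?
\end{enumerate}

Put $\rho_N=m_N/s_N$. For constant $\rho_N<1$ and $(\ln\ln N)/N\ll s_N\ll1$, Theorem 2.2 of \cite{GSW23} gives a Poisson limit for the clicks and the logarithmic asymptotics of their rate. The strongest result known to us is due to Igelbrink, Smadi and Wakolbinger \cite{ISW26}. Building on \cite{IGSW24}, they obtain the Poisson limit, with the rate up to asymptotic equivalence, under the conditions
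\begin{equation}\label{ISW}
1/N\ll m_N<s_N\ll 1,\qquad \lim\rho_N\in(0,1],\qquad Nm_N(1-\rho_N)^2\to\infty .
\end{equation}
For the {\em polynomial regime} $Nm_N(1-\rho_N)^2\to0$, the rule of thumb (RTT) of \cite{IGSW24} predicts interclick times that are logarithmically equivalent to $\sqrt{N/m_N}$. That paper supports the prediction by computing the mean extinction time of a single class. To pass to the ratchet one has to know the state which a click leaves behind, and outside \eqref{ISW} there is in general no quasi-equilibrium to rely on.

The present paper answers Question A without any restriction on $(m_N,s_N)$. It answers Question B in the metastable regime, in the critical window, and above that window up to a second threshold. Beyond this threshold the ratchet moves at the speed of a travelling front, and we determine its rate but not the law of the individual click times.

\section{Model and main results}\label{MMR}

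Let $N\ge2$ and $m_N,s_N>0$. Throughout, all individuals have type $0$ at time $0$. Limits refer to $N\to\infty$ unless stated otherwise, and we often drop the index $N$.

\begin{defi}[Click times and click rate]
Let $K_N^*(t)$ be the smallest type present at time $t$. The {\em click times} and the {\em click rate} are
$$T_k:=\inf\{t\ge0:K_N^*(t)\ge k\},\quad k\in\N_0,\qquad v_N:=\lim_{t\to\infty}\frac{K_N^*(t)}t .$$
We write $\theta_N:=\E[T_1]$ for the expected time of the first click.
\end{defi}

By Lemma \ref{subadd} below, $v_N$ exists almost surely and is deterministic. The number $\theta_N$ is an explicit double sum, see \eqref{green}. We will use the parameters
$$\rho_N:=\frac{m_N}{s_N},\qquad M_N:=\frac{2Ns_N}{1+2s_N},\qquad \gamma_N:=(1-\rho_N)\sqrt{M_N}.$$
Note that $M_N\to\infty$ if and only if $Ns_N\to\infty$; in this case $M_N$ is the typical size of the ancestral selection graph. Put $c(\rho):=0$ for $\rho\le1$, and for $\rho>1$ let $c(\rho)$ be the unique solution in $(0,1)$ of
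\begin{equation}\label{defc}
c\,(1-\ln c)=1-1/\rho .
\end{equation}
The function $c$ is continuous, tends to $1$ at infinity, and satisfies
\begin{equation}\label{casym}
c(1+\eps)\sim\frac{\eps}{\ln(1/\eps)}\quad\text{as }\eps\downarrow0.
\end{equation}

\begin{thm}[Asymptotic rate of clicks]\label{thmrate}
For all values of the parameters, $v_N\ge\max\{1/\theta_N,\,m_Nc(\rho_N)\}$. The equivalence
\begin{equation}\label{master}
v_N\sim\max\Big\{\frac1{\theta_N},\;m_N\,c(\rho_N)\Big\}
\end{equation}
holds if and only if the sequence $(Nm_N,Ns_N)$ has no accumulation point in $(0,\infty)^2$.
\end{thm}

For $\gamma\in\R$ let $H_\gamma$ be the extinction time of the logistic Feller diffusion (cf.\ \cite{L05})
\begin{equation}\label{feller}
d\xi=\xi(\gamma-\xi)\,dt+\sqrt{2\xi}\,dB
\end{equation}
started from infinity, that is, the limit in law as $z\to\infty$ of the extinction time from $z$. Its mean is
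$$\Theta(\gamma):=\int_0^\infty\!\!\int_x^\infty \frac1y\,e^{\gamma(y-x)-(y^2-x^2)/2}\,dy\,dx .$$

\begin{thm}[The four regimes]\label{thmphases}
Assume that $Ns_N\to\infty$.
\begin{enumerate}
\item[a)] If $\gamma_N\to+\infty$ then, with $\mathrm B$ denoting the Beta function,
\begin{equation}\label{deffrakh}
\frac1{v_N}\sim\mathfrak h_N:=\frac{\mathrm B(2Nm_N,N)}{s_N(1-\rho_N)^2}\,(1+2s_N)^N\Big(1+\frac1{2s_N}\Big)^{2Nm_N},
\end{equation}
and $(K_N^*(t/v_N))_{t\ge0}$ converges in distribution to a rate $1$ Poisson counting process.
\item[b)] If $\gamma_N\to\gamma\in\R$, then
$$\frac1{v_N}\sim\Theta(\gamma)\,\frac{\sqrt{M_N}}{s_N},$$
and $(K_N^*(t\sqrt{M_N}/s_N))_{t\ge0}$ converges in distribution to the renewal counting process with interarrival times distributed as $H_\gamma$.
\item[c)] If $\gamma_N\to-\infty$ and $\rho_N\to1$, then
$$\frac1{v_N}\sim\frac1{m_N-s_N}\,\ln\min\Big\{\gamma_N^2,\;\frac1{\rho_N-1}\Big\}.$$
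If moreover $M_N(\rho_N-1)^3$ is bounded, then $v_NT_k\to k$ in probability for every $k$.
\item[d)] If $\liminf\rho_N>1$, then $v_N\sim m_Nc(\rho_N)$. If $\rho_N=\rho>1$ is constant, then with $c=c(\rho)$,
\begin{equation}\label{BD}
v_N=m_N\,c\,\Big(1+\frac{\pi^2\ln(1/c)+o(1)}{2(\ln M_N)^2}\Big).
\end{equation}
\end{enumerate}
\end{thm}

Up to subsequences, the only remaining case is that $Ns_N$ has a finite limit. Consider the ancestral selection graph of Krone and Neuhauser \cite{KN97}, whose lines split at rate $\alpha$ and merge at rate $1$ per pair, and mark its lines at rate $\mu$. Start with one line, let $\chi$ be the time of the first return to one line, and let $\Lambda$ be the smallest number of marks on a path from time $0$ to time $\chi$.

\begin{prop}[Weak selection]\label{propweak}
Let $Ns_N\to\alpha\in[0,\infty)$ and $Nm_N\to\mu\in[0,\infty]$. If $\alpha=0$ or $\mu=\infty$, then $v_N\sim m_N$. If $\mu=0<\alpha$, then $v_N\sim 2\alpha m_N/(e^{2\alpha}-1)$. If $\alpha,\mu\in(0,\infty)$, then $Nv_N\to\E[\Lambda]/\E[\chi]$.
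\end{prop}

\begin{rem}
a) If $Nm\to\infty$, Stirling's formula gives
$$\mathfrak h_N\sim\frac1{s(1-\rho)^2}\sqrt{\frac{\pi(1+2m)}{Nm}}\;\rho^{2Nm}\Big(\frac{1+2s}{1+2m}\Big)^{N(1+2m)}.$$
Under \eqref{ISW} this is the timescale of \cite{ISW26}, where the Poisson limit is proved (also for more general initial states). Part a) of Theorem \ref{thmphases} adds the cases in which $\rho_N\to0$ or $s_N\not\to0$. Parts b)--d) lie outside the range of \cite{GSW23,ISW26}.

b) The substitution $x=uy$ gives $\Theta(0)=\int_0^1\sqrt{\pi/(2(1-u^2))}\,du=(\pi/2)^{3/2}$. Hence
$$\frac1{v_N}\sim\frac{\pi^{3/2}}2\sqrt{\frac N{m_N}}\qquad\text{if }\ \frac1N\ll m_N\ll1\ \text{ and }\ Nm_N(1-\rho_N)^2\to0 .$$
This proves the polynomial case of (RTT), with the constant that appears in \cite{IGSW24} for a single class.

c) For $\rho_N=1+M_N^{-a}$ with $0<a<\frac12$, the mean interclick time is asymptotic to $\min\{a,1-2a\}\,(\ln M_N)/(m_N-s_N)$. Thus the two terms in \eqref{master} exchange their roles at $a=\frac13$, far outside the critical window $a=\frac12$.

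d) A correction of the form \eqref{BD} was predicted for noisy fronts by Brunet and Derrida \cite{BD97} and proved for a branching-selection system by B\'erard and Gou\'er\'e \cite{BG10}. As in \cite{BG10}, our proof rests on a theorem of Gantert, Hu and Shi \cite{GHS11}. The first-order speed of a related system, in which jumps and copying push in the same direction, was found by Baryshnikov and Stolyar \cite{BS23}.
\end{rem}

We close the section with an outline of the proofs.
\begin{itemize}
\item Following \cite{GSW23}, we count clicks backward in time on the ancestral selection graph (Section~\ref{GRep}). This gives $1/v_N=\E[h(W)]$, where $W$ is the size of the new best class at a typical backward click and $h(n)$ is the mean extinction time of a logistic chain started from $n$ (Section~\ref{ASG}).
\item The central step is a lower bound on $W$ (Section~\ref{newclass}). We use test functions of the two best classes which drop by a large amount at a click with small $W$, and which can grow only by a bounded amount between clicks.
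\item Whenever this shows $v_N\theta_N\to1$, subadditivity forces the forward interclick times to be asymptotically independent copies of $T_1$. No coupling of forward and backward clicks is needed.
\item For $\rho_N$ bounded away from $1$ from above, we compare the graph with a decorated Yule tree (Section~\ref{Yule}).
\end{itemize}
Section~\ref{proofs} puts these steps together. The computations for the logistic chain are deferred to Section~\ref{logistic}. The letter $C$ denotes finite constants that do not depend on $N$.

\section{Graphical representation and subadditivity}\label{GRep}

We recall the construction from \cite[Sections 3 and 4]{GSW23}. Let $[N]=\{1,\dots,N\}$. On $[N]\times\R$, independent Poisson processes place {\em neutral arrows} at rate $1/(2N)$ and {\em selective arrows} at rate $s/N$ from each line to each other line, and {\em marks} at rate $m$ on each line. A {\em path} runs forward in time along the lines. It may follow any arrow from tail to head, but it cannot continue along a line through the head of a neutral arrow. Its {\em load} in $(a,b]$ is the number of marks that it meets in this interval.

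The minimal load of a path from time $0$ to the point $(j,t)$ evolves in $t$ by the three rules of the introduction. It can therefore serve as the type of $j$ at time $t$. If $D(a,b)$ denotes the minimal load of all paths from time $a$ to time $b$, then
\begin{equation}\label{super}
K_N^*(t)=D(0,t),\qquad D(a,b')\ge D(a,b)+D(b,b')\quad\text{for }a\le b\le b'.
\end{equation}
Let $D_1(r)\ge D(-r,0)$ be the minimal load of a path from time $-r$ to the fixed point $(1,0)$. One such path uses only neutral arrows, so $D_1(r)$ is bounded by a Poisson variable with mean $mr$.

\begin{lem}\label{subadd}
a) The rate $v$ exists almost surely, is deterministic, and satisfies
$$v=\lim_{r\to\infty}\frac{\E[D(0,r)]}r,\qquad \frac1v=\lim_{n\to\infty}\frac{\E[T_n]}n=\inf_{n\ge1}\frac{\E[T_n]}n\le\theta .$$
b) For every $r>0$ we have $v\le\E[D_1(r)]/r\le m$.\\
c) There are independent copies $T_1',T_2',\dots$ of $T_1$ such that for every $n$
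\begin{equation}\label{renewal}
\sum_{k=1}^n\E\big|T_k'-(T_k-T_{k-1})\big|\le n\Big(\theta-\frac1v\Big).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{super}, Kingman's subadditive ergodic theorem and the monotonicity of $D(0,\cdot)$, the ratio $D(0,r)/r$ converges almost surely and in $L^1$ to a constant $v$. Hence $T_n/n\to1/v$ almost surely. Put
$$T_k':=\inf\{r\ge0:D(T_{k-1},T_{k-1}+r)\ge1\}.$$
By the strong Markov property these are independent copies of $T_1$. They are integrable, since $T_1$ is the absorption time of a finite chain. By \eqref{super}, $T_k-T_{k-1}\le T_k'$. So $(T_n/n)$ is uniformly integrable and $\E[T_n]/n\to1/v$. The same restart argument gives $\E[T_{k+l}]\le\E[T_k]+\E[T_l]$, so the limit is an infimum. This proves a). The left side of \eqref{renewal} equals $n\theta-\E[T_n]$, which gives c).

For b), choose an optimal path for $D_1(r)$. Its starting point is independent of the graphical elements before time $-r$. Repeating the choice from that point gives $\E[D(-nr,0)]\le n\E[D_1(r)]$.
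\end{proof}

\section{Click times on the Ancestral Selection Graph}\label{ASG}

Say that line $i$ carries a {\em particle} at backward time $r$ if some path leads from $(i,-r)$ to time $0$. The {\em load} of the particle is the minimal load of such a path. The particles form the ancestral selection graph decorated with mutations, cf.\ \cite[Section 5]{GSW23}. At $r=0$ there are $N$ particles of load $0$. As $r$ increases, each particle
\begin{itemize}
\item increases its load by one at rate $m$,
\item jumps to any given other line at rate $1/(2N)$,
\item sends a copy of itself to any given other line at rate $s/N$.
\end{itemize}
When two particles meet on a line, only one of them, with the smaller load, is kept. We take the right-continuous version of this process.

Let $\hat K(r)$ be the smallest load at backward time $r$, and let $\hat T_k:=\inf\{r:\hat K(r)\ge k\}$ be the {\em backward click times}. For fixed $r$ we have $\hat K(r)=D(-r,0)$ almost surely, and this has the law of $K_N^*(r)$. Therefore $\hat T_k$ and $T_k$ have the same law for each $k$.

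Let $X(r)$ be the number of particles of load $\hat K(r)$. Between clicks, $X$ is a birth and death chain with the rates
\begin{equation}\label{rates}
b_n=sn\Big(1-\frac nN\Big),\qquad d_n=n\Big(m+\frac{n-1}{2N}\Big).
\end{equation}
Since $1/M=1/N+1/(2Ns)$,
\begin{equation}\label{drift}
sn\Big(\rho-1+\frac{n-1}M\Big)\le d_n-b_n\le sn\Big(\rho-1+\frac nM\Big).
\end{equation}
The total number $A(r)$ of particles has the rates \eqref{rates} with $m=0$.

Let $H$ be the extinction time of the chain \eqref{rates} and let $h(n):=\E_n[H]$. For real $x>0$ put $h(x):=h(\lceil x\rceil\wedge N)$. Then $T_1$ has the law of $H$ under $\P_N$, and $\theta=h(N)$. Let $G(j)$ be the expected time spent in $j$ when starting from $N$; it bounds the corresponding time for every starting point. With $r_i:=b_i/d_i$, the standard formulas for birth and death chains read
\begin{equation}\label{green}
\Delta_n:=h(n)-h(n-1)=\sum_{j=n}^N\frac{r_n\cdots r_{j-1}}{d_j},\qquad G(j)=\sum_{n=1}^j\frac{r_n\cdots r_{j-1}}{d_j},\qquad\theta=\sum_{n=1}^N\Delta_n .
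\end{equation}
From $r_i\le1/\rho$ and $d_j\ge mj$ we get
\begin{equation}\label{Gbound}
G(j)\le m^{-1}(\rho\wedge1)^{-j}.
\end{equation}

The next lemma says how large a class must be in order to live as long as a class of size $N$. It is proved in Section~\ref{logistic}. For related chains, results of this kind can be found in \cite{F21,IGSW24,ISW26}. Statements about the law of $H$ refer to $\P_N$.

\begin{lem}\label{ext}
a) Let $\gamma_N\to\infty$. Then $\theta\sim\mathfrak h_N$, and $H/\theta$ converges in law to a standard exponential variable. If $\rho_N^{\,n_N}\to0$, then $h(n_N)\sim\theta$.\\
b) Let $M\to\infty$ and $\gamma_N\to\gamma\in\R$. Then $s\theta/\sqrt M\to\Theta(\gamma)=\E[H_\gamma]<\infty$, and $sH/\sqrt M\to H_\gamma$ in law. If $n_N/\sqrt M\to\infty$, then $h(n_N)\sim\theta$.\\
c) Let $\gamma_N\to-\infty$ and $\rho_N\to1$. Then $\theta\sim\ln(\gamma_N^2)/(m-s)$, and $H/\theta\to1$ in probability. If $(\rho_N-1)n_N\to\infty$, then
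$$h(n_N)\sim\frac1{m-s}\ln\min\{(\rho_N-1)n_N,\;\gamma_N^2\}.$$
d) Let $Ns\to\alpha<\infty$. Then the mean passage time $\sum_{n\ge2}\Delta_n$ from $N$ to $1$ is $O(N)$, uniformly in $m\ge0$. If $Nm\to0$, then $mh(1)\to\sum_{j\ge1}(2\alpha)^{j-1}/j!$.
\end{lem}

A backward click occurs when the last particle of the best class mutates. So $\hat K$ increases in unit steps, and $W_k:=X(\hat T_k)\in[N]$, with $W_0=N$.

\begin{defi}[Size of the new best class]\label{defW}
For fixed $N$, choose a subsequence along which the laws $\frac1n\sum_{k=1}^n\P(W_k\in\cdot)$ converge as $n\to\infty$. Let $W=W^{(N)}$ be a random variable with the limit law.
\end{defi}

Since $\E[T_n]=\E[\hat T_n]=\sum_{k<n}\E[h(W_k)]$, Lemma \ref{subadd} yields
\begin{equation}\label{vW}
1/v=\E[h(W)].
\end{equation}

\section{The size of the new best class}\label{newclass}

In the metastable regime, lower bounds on the new best class were obtained in \cite{GSW23,ISW26} by counting the mutations on the last descent of a large class. Here we use a balance inequality, which needs no information on the size of the previous class.

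Let $Y(r)$ be the number of particles of load at most $\hat K(r)+1$. Until the next click, $(X,Y)$ is a Markov chain. From a state $(x,y)$ with $1\le x\le y\le N$ its increments and rates are
\begin{equation}\label{XY}
\begin{array}{ll@{\qquad}ll}
(+1,+1):& sx(N-y)/N, & (-1,0):& mx,\\[2pt]
(+1,0):& sx(y-x)/N, & (-1,-1):& x(x-1)/(2N),\\[2pt]
(0,+1):& s(y-x)(N-y)/N, & (0,-1):& m(y-x)+\dfrac{y(y-1)-x(x-1)}{2N}.
\end{array}
\end{equation}
Let $\cL$ be the corresponding generator.

\begin{lem}[Balance inequality]\label{balance}
Let $f(x,y)$ be defined for $0\le x\le y\le N$ and nonincreasing in $y$. Then
$$\E\big[f(0,W)-f(W,W)\big]\le\Gamma(f):=\sum_{x=1}^NG(x)\max_{x\le y\le N}\big(\cL f(x,y)\big)^+ .$$
\end{lem}

\begin{proof}
At time $\hat T_k$ the chain \eqref{XY} starts in a state $(W_k,y)$ with $y\ge W_k$, where $f\le f(W_k,W_k)$. At time $\hat T_{k+1}$ it is stopped in $(0,W_{k+1})$. Its first component is the chain \eqref{rates}. Dynkin's formula therefore gives
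$$\E[f(0,W_{k+1})]-\E[f(W_k,W_k)]\le\Gamma(f).$$
Now average over $k$ along the subsequence of Definition \ref{defW}.
\end{proof}

A critical branching process of size $x$ produces about $x^2$ mutants before it dies. This suggests a test function that depends on $x^2$ plus a multiple of $y$.

\begin{prop}\label{nearcrit}
There is a universal constant $C$ such that for $M\ge1$ and $\rho\in[\frac12,2]$,
$$\E\big[(\ell^2/W)^{1/4}\big]\le C,\qquad\text{where }\ \ell:=\min\big\{|1-\rho|^{-1},\,M^{1/3}\big\}.$$
In particular, $\P(W\ge n_N)\to1$ whenever $n_N=o(\ell^2)$.
\end{prop}

\begin{proof}
1. Put $F(u):=u^{-1/4}+u/4-5/4$ for $0<u\le1$, and $F(u):=0$ for $u\ge1$. This function is nonincreasing and has a locally Lipschitz derivative. For all $u>0$ (with $u\ne1$ in the last bound),
\begin{equation}\label{F}
|F(u)-u^{-1/4}|\le\tfrac54,\qquad-\tfrac14u^{-5/4}\le F'(u)\le\tfrac14(1-u^{-5/4}),\qquad F''(u)\le\tfrac5{16}u^{-9/4}.
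\end{equation}
We apply Lemma \ref{balance} to
$$f(x,y):=F(u),\qquad u:=R/\ell^2,\qquad R:=x^2+4y+400 .$$
Let $1\le x\le y$. Each jump in \eqref{XY} changes $R$ by at most $2x+5$. This is at most $R/15$, because $R-15(2x+5)\ge(x-13)^2$. In particular, $\cL f(x,y)=0$ if $u\ge2$.

2. Let $\cL_0$ be the generator of the critical system without interaction: the increments $(+1,+1)$ and $(-1,0)$ have rate $x$ each, and $(0,\pm1)$ have rate $y-x$ each. Under $\cL_0$, the drift of $R$ is $x(2x+5)-x(2x-1)=6x$. The sum of its squared jumps, weighted with their rates, is
$$x\big((2x+5)^2+(2x-1)^2\big)+32(y-x)\le x\big(8x^2+32y-16x+26\big)\le8xR .$$
Taylor's formula, \eqref{F} and the inequality $(15/14)^{9/4}\le6/5$ give
\begin{equation}\label{L0}
\cL_0f\le\frac{1-u^{-5/4}}4\cdot\frac{6x}{\ell^2}+\frac12\cdot\frac5{16}\cdot\frac65\,u^{-9/4}\cdot\frac{8xu}{\ell^2}=\frac{3x}{2\ell^2}.
\end{equation}

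3. Suppose that $u<2$. Then $x\le2\ell$ and $y\le\ell^2$, so $|1-\rho|+y/M\le2/\ell$. We compare the rates of $\cL/m$ with those of $\cL_0$, using $1/N\le1/M$ and $1/(2Nm)\le2/M$. For the jumps that change $x$, the rates differ by at most $Cx/\ell$, and $R$ changes by at most $7x$. For the other jumps, the rates differ by at most $Cy/\ell$, and $R$ changes by $4$. By \eqref{F},
$$\big|m^{-1}\cL f-\cL_0f\big|\le\frac C\ell\cdot\frac{x^2+y}{\ell^2}\,u^{-5/4}\le\frac C\ell\,u^{-1/4}\le\frac C{\sqrt{\ell x}} .$$
Together with \eqref{L0} and Step 1, this shows that $\cL f(x,y)\le Cm(\ell x)^{-1/2}\mathbf 1_{\{x\le2\ell\}}$ in every state. For $x\le2\ell$, \eqref{Gbound} gives $G(x)\le m^{-1}(1+2/\ell)^{2\ell}\le e^4/m$. Hence
$$\Gamma(f)\le C\sum_{x\le2\ell}(\ell x)^{-1/2}\le C .$$

4. For $w\ge1$ we have $R(0,w)\le404w$ and $R(w,w)\ge\frac{405}{404}R(0,w)$. The first bound in \eqref{F} thus gives
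$$f(0,w)-f(w,w)\ge\Big(1-\big(\tfrac{404}{405}\big)^{1/4}\Big)\Big(\frac{\ell^2}{404w}\Big)^{1/4}-\frac52 .$$
The moment bound follows from Lemma \ref{balance}, and the last assertion from Markov's inequality.
\end{proof}

\begin{prop}\label{subcrit}
If $M\to\infty$ and $\rho_N\to\rho\in(0,1)$, then $W\to\infty$ in probability.
\end{prop}

\begin{proof}
Fix $\tau\in(\rho,1)$. The expression $\sigma-1+\rho(\tau/\sigma-1)$ is negative at $\sigma=\rho$, so we can fix $\sigma\in(0,\rho)$ for which it is still negative. Let $g(x,y):=\sigma^x\tau^{y-x}$ and $f:=\max\{g,\eta\}$, where $\eta\in(0,\frac12)$. For fixed $1\le x\le y$,
$$\frac{\cL g(x,y)}{s\,g(x,y)}\to x\Big(\sigma-1+\rho\Big(\frac\tau\sigma-1\Big)\Big)+(y-x)(\tau-1)\Big(1-\frac\rho\tau\Big)<0 .$$
A jump multiplies $g$ by at most $1/\sigma$, so $\cL f=0$ wherever $g\le\sigma\eta$. The other states satisfy $\sigma^x>\sigma\eta$ and $\tau^y>\sigma\eta$, and thus lie in a finite set that does not depend on $N$. On this set, for large $N$, we have $\cL g\le0$ and the total jump rate is at most $2sy$. Since $0\le f-g\le\eta$, it follows that $\cL f\le2sy\eta\le Cs\eta\ln(1/\eta)$ there. By \eqref{Gbound},
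$$\limsup_{N\to\infty}\Gamma(f)\le C\eta\ln(1/\eta)\sum_{x:\,\sigma^x>\sigma\eta}\rho^{-x}\le C\eta^{1-\ln\rho/\ln\sigma}\ln(1/\eta),$$
with $C$ independent of $\eta$. As $\sigma<\rho$, this tends to $0$ as $\eta\to0$. The difference $f(0,w)-f(w,w)$ is nonnegative for all $w$, and equals $\tau^w-\sigma^w$ once $\eta\le\sigma^w$. So Lemma \ref{balance} gives $\P(W=w)\to0$ for every fixed $w$.
\end{proof}

\section{Comparison with Poisson-decorated Yule trees}\label{Yule}

Consider a Yule tree with splitting rate $1/\rho$ whose branches are marked at rate $1$. Let $L_n$ be the minimal load of a lineage up to height $n$. For $a>0$ let $q_n(a)$ be the probability that some lineage has load at most $aj$ at each of the heights $j=1,\dots,n$. The decreasing limit $q(a):=\lim_nq_n(a)$ is the probability that some infinite lineage has this property for all $j$.

We use two results on a discrete-time branching random walk, with first generation positions $(U_i)$ and $\psi(\lambda):=\ln\E\sum_ie^{\lambda U_i}$. Assume that the offspring number is at least one, with mean larger than one and finite variance, that $\psi$ is finite on $\R$, and that $\psi(\lambda)=\lambda\psi'(\lambda)$ for some $\lambda>0$. By the Hammersley--Kingman--Biggins theorem \cite{B76}, the maximal position has the almost sure speed $\psi'(\lambda)$. By \cite[Theorem 1.2]{GHS11}, the probability that some infinite ray never goes below the line of slope $\psi'(\lambda)-\delta$ through the origin has a logarithm asymptotic to $-\pi(\lambda\psi''(\lambda)/(2\delta))^{1/2}$ as $\delta\downarrow0$.

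The negative loads at integer heights form such a walk, with $\psi(\lambda)=1/\rho-1+e^{-\lambda}$. For $\rho>1$ and $c=c(\rho)$, equation \eqref{defc} shows that $\lambda=\ln(1/c)$. Hence
\begin{equation}\label{GHS}
\frac{L_n}n\to c\quad\text{a.s.},\qquad\ln q(c+\delta)\sim-\pi\sqrt{\frac{c\ln(1/c)}{2\delta}}\quad\text{as }\delta\downarrow0 .
\end{equation}
The first convergence also holds in $L^1$, since $L_n$ is bounded by a Poisson variable with mean $n$.

The counting of good times in the next proof follows an idea used in \cite{P09,BG10}.

\begin{lem}\label{lower}
For all parameters and all $a>0$ we have $v\ge ma\,\big(1-(M+1)q(a)\big)$. In particular, $v\ge mc(\rho)$.
\end{lem}

\begin{proof}
By \eqref{drift} with $\rho=0$ and Jensen's inequality, $\frac d{dr}\E[A]\le s\E[A]\,(1-(\E[A]-1)/M)$. Therefore $\limsup_{r\to\infty}\E[A(r)]\le M+1$.

From now on measure time in units of $1/m$. Take an optimal path for $D(-n,0)$, and let $l_j$ be its load in $(-j,0]$. Call $j\in\{0,\dots,n-1\}$ {\em good} if $l_{j+i}-l_j\le ai$ for $i=1,\dots,n-j$. Move from $0$ to $n$ by stepping from a good $j$ to $j+1$, and from any other $j$ to some $j+i$ with $l_{j+i}-l_j>ai$. This shows that
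$$D(-n,0)=l_n\ge a\,(n-\#\{\text{good }j\}).$$

Suppose that $j$ is good. Then one of the $A(j)$ particles present at backward time $j$ has the following property. The particle system started from it alone with load $0$, with all particles of load above $ai$ deleted after $i=1,2,\dots$ time units, survives for $n-j$ time units. This system is driven by the graphical elements before time $-j$. It can be obtained from the decorated Yule tree by removing particles, since copies are sent at rate at most $1/\rho$ and a meeting only removes a particle. Hence $\P(j\text{ is good})\le\E[A(j)]\,q_{n-j}(a)$. Taking expectations, dividing by $n$ and letting $n\to\infty$ gives the first claim. The second follows because $q(a)=0$ for $a<c(\rho)$, by \eqref{GHS}.
\end{proof}

\begin{lem}\label{firstorder}
If $M\to\infty$ and $\rho_N\to\rho\in(1,\infty)$, then $v/m\to c(\rho)$.
\end{lem}

\begin{proof}
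In time units of $1/m$, two given particles meet at rate $O(1/M)$. So over $n$ time units, with $n$ fixed, the loads in the system started from one particle converge in law to those in the decorated Yule tree. The Poisson bound on $D_1$ gives $\E[D_1(n/m)]\to\E[L_n]$. By Lemma \ref{subadd}b), $\limsup v/m\le\E[L_n]/n$. Now let $n\to\infty$ and use \eqref{GHS} and Lemma \ref{lower}.
\end{proof}

\begin{prop}\label{propBD}
If $M\to\infty$ and $\rho>1$ is constant, then \eqref{BD} holds.
\end{prop}

\begin{proof}
For fixed $\beta>0$ put
$$a:=c+\frac{\pi^2c\ln(1/c)}{2\beta^2(\ln M)^2},$$
so that $q(a)=M^{-\beta+o(1)}$ by \eqref{GHS}. For $\beta>1$, Lemma \ref{lower} gives $v/m\ge a-o((\ln M)^{-2})$. It remains to show that $v/m\le a+o((\ln M)^{-2})$ for $\beta<1$. Put
$$n:=\lceil M^{(1+\beta)/2}\rceil,\qquad J:=(\ln M)^2,\qquad t:=(\ln M)^5,\qquad m':=m(1-n/N).$$

1. Starting from the point $(1,0)$, we follow a population of $z\le n$ particles on distinct lines. Each of them traces a path backward and carries the load of that path. A line is called free if it holds no particle of this population.
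\begin{itemize}
\item A particle sends copies to free lines at rate $s(1-z/N)$. We thin these events to the rate $s(1-n/N)$, call the remaining ones births, and ignore all other copies. A birth is {\em suppressed} if $z=n$.
\item A particle that jumps to a line which is not free is killed. This has rate $(z-1)/(2N)$, and we add further killing to make the rate exactly $n/(2N)$.
\item At each of its mutations, a particle is killed with probability $n/N$.
\end{itemize}
Measure time in units of $1/m'$. Apart from the suppressions, the particles then behave independently: they split at rate $1/\rho$, gain load at rate $1$, and are killed at a constant rate $\delta=O(n/M)$. In addition, we remove a particle as soon as its load at time $r$ exceeds the barrier $J+ar$.

2. In the decorated Yule tree, a node on or below the barrier has probability at least $q':=q(a)/e$ of starting a lineage that never exceeds the barrier. Indeed, it suffices that a specified lineage has no mark for one time unit and that the event defining $q(a)$ occurs from there.

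At height $J/4$, the expected number of nodes with load above $J$ is at most $e^{J/4}e^{(e-1)J/4-J}\le e^{-J/4}$. The total number of nodes at this height is geometric, with weights at most $e^{-J/(4\rho)}$. So the probability that every lineage from the root exceeds the barrier is at most $e^{-J/4}+e^{-J/(4\rho)}/q'$. A lineage chosen from the decorated tree escapes the killing up to time $t$ with probability at least $e^{-\delta t}$.

3. If our population is extinct at time $t$, then it has died out without any suppression after time $0$, or without any further suppression after one of the suppression times. At each suppression time there are $n$ particles on or below the barrier, and the expected number of these times in $[0,t]$ is at most $nt$. By the strong Markov property, the extinction probability is at most
$$e^{-J/4}+\frac{e^{-J/(4\rho)}}{q'}+\delta t+nt\,\big(1-q'e^{-\delta t}\big)^n\le M^{-(1-\beta)/2+o(1)} .$$
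On survival, $D_1(t/m')\le J+at$. On extinction we use the Poisson bound on $D_1$ and the Cauchy--Schwarz inequality. This gives
$$\E[D_1(t/m')]\le J+at+tM^{-(1-\beta)/4+o(1)} .$$
Since $m'\le m$, Lemma \ref{subadd}b) yields $v/m\le a+O((\ln M)^{-3})$.
\end{proof}

\section{Click rates: Proof of the main results}\label{proofs}

The inequality $v\ge\max\{1/\theta,mc(\rho)\}$ is contained in Lemmas \ref{subadd} and \ref{lower}. For the asymptotic statements we may pass to subsequences. We therefore assume that $Ns$, $Nm$, $\rho_N$ and $\gamma_N$ converge in $[-\infty,\infty]$. By \eqref{vW}, for every $n_N>0$,
\begin{equation}\label{sandwich}
\P(W\ge n_N)\,h(n_N)\le\frac1v\le\min\Big\{\theta,\frac1{mc(\rho)}\Big\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmphases}]
a) We claim that $\rho^W\to0$ in probability. If $\rho\to0$, this holds because $W\ge1$. If $\lim\rho\in(0,1)$, it follows from Proposition \ref{subcrit}. If $\rho\to1$, it follows from Proposition \ref{nearcrit}, because
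$$(1-\rho)\ell^2=\min\{(1-\rho)^{-1},\,\gamma_NM^{1/6}\}\to\infty .$$
So we can choose $n_N$ with $\rho^{n_N}\to0$ and $\P(W\ge n_N)\to1$. Then \eqref{sandwich} and Lemma \ref{ext}a) give $1/v\sim\theta\sim\mathfrak h_N$. The right side of \eqref{renewal} is now $o(\theta)$ for each $n$. Hence the variables $v(T_k-T_{k-1})$, $k\ge1$, converge jointly to independent standard exponentials, and the counting processes converge.

b) Here $\rho\to1$, and $\ell^2=M^{2/3}$ for large $N$. Take $n_N=M^{3/5}$. Proposition \ref{nearcrit}, Lemma \ref{ext}b) and \eqref{sandwich} give $1/v\sim\theta\sim\Theta(\gamma)\sqrt M/s$. The renewal limit again follows from \eqref{renewal}.

c) Put $\eps:=\rho-1$ and $\omega:=\min\{\gamma_N^2,1/\eps\}\to\infty$. By Lemma \ref{ext}c) and \eqref{casym}, the right side of \eqref{sandwich} is asymptotic to $(\ln\omega)/(m-s)$. On the other hand,
$$\eps\ell^2=\min\big\{1/\eps,\;(\gamma_N^2)^{2/3}(1/\eps)^{1/3}\big\}\ge\omega .$$
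Take $n_N=\omega/(\eps\ln\omega)=o(\ell^2)$. By Proposition \ref{nearcrit} and Lemma \ref{ext}c), the left side of \eqref{sandwich} is also asymptotic to $(\ln\omega)/(m-s)$. If $M\eps^3$ is bounded, then $\ln\omega\sim\ln\gamma_N^2$, so $v\theta\to1$. In this case \eqref{renewal} and Lemma \ref{ext}c) give $vT_k\to k$ in probability.

d) If $\lim\rho<\infty$, apply Lemma \ref{firstorder}. If $\rho\to\infty$, use $mc(\rho)\le v\le m$. The expansion \eqref{BD} is Proposition \ref{propBD}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propweak}]
If $\mu=0$, then $h(1)\ge1/m\gg N$. So Lemma \ref{ext}d) and \eqref{sandwich} give $1/v\sim\theta\sim h(1)$, together with the stated value. If $\mu=\infty$, or if $\alpha=0<\mu$, then $\rho\to\infty$ and $v\sim mc(\rho)\sim m$.

Let $\alpha,\mu\in(0,\infty)$. Whenever $A$ returns to $1$, the particle system starts afresh, up to a shift of the loads. By the renewal-reward theorem, $v=\E[\Lambda_N]/\E[\chi_N]$, where $\chi_N$ is the length of such a cycle and $\Lambda_N$ is the increment of $\hat K$ during it. On the timescale $N$, the transition rates of the collection of loads converge to those in the Krone--Neuhauser graph. Hence $(\chi_N/N,\Lambda_N)\to(\chi,\Lambda)$ in law. By Lemma \ref{ext}d) with $m=0$, the mean time for $A$ to reach $1$ is $O(N)$ from every state. The Markov property then gives $\E[\chi_N^2]=O(N^2)$. Given the arrows, $\Lambda_N$ is bounded by a Poisson variable with mean $m\chi_N$. So both components are bounded in $L^2$, and their expectations converge.
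\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrate}]
The last two proofs have established \eqref{master} in all cases except $(Nm,Ns)\to(\mu,\alpha)\in(0,\infty)^2$. We show that in this case $v$ exceeds each of the two lower bounds by a factor that stays away from $1$.

By Lemma \ref{ext}d) and the identity $m\Delta_1=1+b_1\Delta_2$, we have $\theta=O(N)$. Let $\chi_0$ be the first backward time at which $A=1$, so that $\E[\chi_0]=O(N)$. A path over $[-\chi_0,0]$ that is chosen from the arrows alone has no mark with probability $\E[e^{-m\chi_0}]\ge e^{-m\E[\chi_0]}$. On this event the single particle at time $\chi_0$ has load $0$. With probability at least $m/(m+s)$ it then mutates before it sends a copy. Thus $\P(W_1=1)$ is bounded away from $0$. By Lemma \ref{subadd}a),
$$2/v\le\E[T_2]=\theta+\E[h(W_1)]\le2\theta-\P(W_1=1)\Delta_2 .$$
Since $\Delta_2\ge1/d_2\ge N/C$, we conclude that $\liminf v\theta>1$.

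If $\mu\le\alpha$, then $mc(\rho_N)=o(1/N)=o(v)$. Let $\mu>\alpha$. Each $q_n(a)$ is continuous in $\rho$, and $M\to2\alpha$. So Lemma \ref{lower} gives
$$\liminf v/m\ge a\,\big(1-(2\alpha+1)q(a)\big),$$
with $q$ evaluated at $\rho=\mu/\alpha$. By \eqref{GHS}, $q(c+\delta)=o(\delta)$. The right side is therefore larger than $c=c(\mu/\alpha)$ when $a=c+\delta$ and $\delta$ is small.
\end{proof}

\section{Proof of Lemma \ref{ext}}\label{logistic}

We begin with three facts that hold for all parameters. First, $r_i$ decreases and $d_i$ increases in $i$, so $\Delta_n$ decreases in $n$. As $d_n\Delta_n=1+b_n\Delta_{n+1}$, it follows that $(d_n-b_n)\Delta_n\le1$. If $j-1\ge\max\{1,2M(1-\rho)\}$, then \eqref{drift} gives $\Delta_j\le2M/(sj(j-1))$. Hence
\begin{equation}\label{tail}
h(N)-h(n)\le\frac{2M}{sn}\qquad\text{for }n\ge\max\{1,\,2M(1-\rho)\}.
\end{equation}
Second, the Markov property gives
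\begin{equation}\label{second}
\E_N[H^2]=2\sum_jG(j)h(j)\le2\theta^2 .
\end{equation}
Third, the passage time of a finite birth and death chain from one end of its state space to the other is a sum of independent exponential variables. This theorem is due to Karlin and McGregor and to Keilson; see \cite{F09}. If $\lambda_1$ is the smallest of the rates of these variables, then
\begin{equation}\label{var}
\operatorname{Var}_N(H)\le\theta/\lambda_1 .
\end{equation}

\paragraph{Part a)}
Write $\gamma=\gamma_N$ and $\mathfrak h=\mathfrak h_N$, and put
$$\eps:=1-\rho,\qquad n_*:=\eps M,\qquad n_0:=\lfloor n_*/2\rfloor,\qquad\vartheta:=2Nm,\qquad p:=\frac{2s}{1+2s}.$$
Note that $\eps n_*=\gamma^2\to\infty$. With $w_j:=r_1\cdots r_{j-1}/d_j$ and $\phi(n):=\sum_{i=1}^n(r_1\cdots r_{i-1})^{-1}$, formula \eqref{green} becomes
$$h(n)=\sum_jw_j\,\phi(j\wedge n),\qquad G(j)=w_j\,\phi(j).$$
Since $r_i=2s(N-i)/(\vartheta+i-1)$ and $d_j=j(\vartheta+j-1)/(2N)$,
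\begin{equation}\label{w}
w_j=\frac{2N}j\,\frac{(2s)^{j-1}\,\Gamma(N)\Gamma(\vartheta)}{(N-j)!\,\Gamma(\vartheta+j)}=\gamma^2\mathfrak h\,\frac{\pi_j}j,\qquad
\pi_j:=\frac{\Gamma(N+\vartheta)\,p^{\vartheta+j-1}(1-p)^{N-j}}{(N-j)!\,\Gamma(\vartheta+j)} .
\end{equation}

1. {\em The weights $\pi_j$ concentrate at $n_*$.} The derivative of $\sum_{j=1}^N\pi_j$ with respect to $p$ telescopes to the Beta$(\vartheta,N)$ density. Hence $\sum_j\pi_j=\P(V_\vartheta\le2sV_N)$, where $V_\vartheta$ and $V_N$ are independent standard Gamma variables with shapes $\vartheta$ and $N$. The variable $2sV_N-V_\vartheta$ has mean $2Ns\eps$ and variance at most $2Ns(1+2s)$. By Chebyshev's inequality,
\begin{equation}\label{mass}
1-\gamma^{-2}\le\sum_j\pi_j\le1 .
\end{equation}
The ratio
$$\frac{\pi_{j+1}}{\pi_j}=\frac{2s(N-j)}{\vartheta+j}=1+\frac{(1+2s)(n_*-j)}{\vartheta+j}$$
decreases in $j$, and $\vartheta+j\le3M(1+2s)$ for $j\le2n_*$. Fix $\delta\in(0,\frac12]$. The ratio is at least $1+\delta\eps/6$ for $j\le(1-\delta/2)n_*$, and at most $1-\delta\eps/6$ for $j\ge(1+\delta/2)n_*$. Shifting the index by $\lfloor\delta n_*/2\rfloor$ towards $n_*$, we find for large $N$
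\begin{equation}\label{conc}
\sum_{|j-n_*|\ge\delta n_*}\pi_j\le2e^{-\delta^2\gamma^2/20}=o(\gamma^{-2}).
\end{equation}

2. {\em Starting points up to $n_0$.} By \eqref{drift}, $\rho\le1/r_i\le1-\eps+i/M$ for $i\le n_*$. So for $n\le n_0$ we have $\phi(n)\le n$ and
$$\frac{1-\rho^n}\eps\le\phi(n)\le\frac1{\eps(1-\delta)}+\frac2\eps\Big(1-\frac\eps2\Big)^{\delta n_*-1}.$$
Hence $\phi(n)\sim1/\eps$ if $n\le n_0$ and $\rho^n\to0$. This includes $n=n_0$. For such $n$, \eqref{w}--\eqref{conc} give
$$h(n)=\gamma^2\mathfrak h\sum_j\pi_j\frac{\phi(j\wedge n)}j\sim\frac{\gamma^2\mathfrak h}{\eps n_*}=\mathfrak h .$$

3. {\em Larger starting points.} By \eqref{tail} and the monotonicity of $\Delta$, we have $h(N)-h(n_0)\le2n_*\Delta_{n_0}+1/(s\eps)$. The first term is $o(\mathfrak h)$, because
$$\Delta_{n_0}=(r_1\cdots r_{n_0-1})^{-1}\sum_{j\ge n_0}w_j\le Ce^{-\gamma^2/4}\,\frac{\gamma^2\mathfrak h}{n_0}.$$
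For the second term we use $w_1=1/m$, the fact that $\pi_j$ increases up to $n_0$, and \eqref{conc}:
$$\frac1{s\eps}\le\frac{w_1}\eps=\mathfrak h\,n_*\pi_1\le3\mathfrak h\sum_{j\le n_0}\pi_j=o(\mathfrak h).$$
This proves the assertions on $\theta$ and $h$.

4. {\em The law of $H$.} By \eqref{second} and the previous steps,
$$\E_N[H^2]\ge2h(n_0)\phi(n_0)\sum_{j\ge n_0}w_j\sim2\theta^2 .$$
So \eqref{var} gives $1/\lambda_1\ge(1-o(1))\theta$. All the other exponential summands of $H$ therefore have total mean $o(\theta)$, and $H/\theta$ is asymptotically standard exponential.

\paragraph{Part b)}
By \eqref{drift}, uniformly for $i/\sqrt M$ in bounded sets,
$$d_i\sim si,\qquad\sqrt M\,\ln r_i=\gamma-i/\sqrt M+o(1).$$
As $r_i$ is decreasing, this implies $r_n\cdots r_{j-1}\le Ce^{-(j-n)/\sqrt M}$ for all $n\le j$. Also $d_j\ge mj$. Write the double sum for $h$ as an integral, with $n=\lceil x\sqrt M\rceil$ and $j=\lceil y\sqrt M\rceil$. Dominated convergence, with the majorant $Ce^{-|y-x|}/(x\vee y)$, gives for each $z>0$
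$$\frac s{\sqrt M}\,h(z\sqrt M)\to\Theta_z:=\int_0^z\!\!\int_x^\infty\frac1y\,e^{\gamma(y-x)-(y^2-x^2)/2}\,dy\,dx .$$
By \eqref{tail}, $\frac s{\sqrt M}\big(\theta-h(z\sqrt M)\big)\le2/z$ for $z>2|\gamma|$ and large $N$. This proves that $s\theta/\sqrt M\to\Theta(\gamma)<\infty$, as well as the assertion on $h(n_N)$.

The process $X(r\sqrt M/s)/\sqrt M$ has jumps of size $M^{-1/2}$. Its infinitesimal mean and variance converge locally uniformly to $x(\gamma-x)$ and $2x$. Equation \eqref{feller} has a unique solution, which does not explode. By the diffusion approximation theorem \cite[Theorem 7.4.1]{EK86}, the process started near $z$ converges to this solution. The diffusion is nondegenerate at each level $\delta\in(0,z)$, so the passage time from $z$ to $\delta$ converges in law as well. The two remaining pieces of $sH/\sqrt M$, before $z$ is reached and after $\delta$ is reached, have total mean at most $2/z+\Theta_\delta+o(1)$. Letting $\delta\to0$ and $z\to\infty$ shows that $sH/\sqrt M\to H_\gamma$ in law. By \eqref{second} the means converge too, so $\E[H_\gamma]=\Theta(\gamma)$.

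\paragraph{Part c)}
Now put $\eps:=\rho-1$, so that $m-s=s\eps$ and $\eps^2M=\gamma_N^2$. From \eqref{green} and $r_i\le1/\rho$,
$$h(1/\eps)\le\frac1m\sum_{j\ge1}\rho^{\lceil1/\eps\rceil-j}\le\frac C{s\eps}.$$
Moreover $\Delta_n\le1/(s\eps n)$ by \eqref{drift}, and $h(N)-h(\eps M)\le2/(s\eps)$ by \eqref{tail}. Therefore
$$s\eps\,h(n_N)\le\ln\min\{\eps n_N,\gamma_N^2\}+C .$$
For the lower bound fix $Q\ge2$, and let $Q/\eps\le n\le\eps M/Q$ and $n\le j\le n+\sqrt Q/\eps$. Then $j\le n(1+Q^{-1/2})\le N$, and \eqref{drift} gives
$$d_j\le sn(1+Q^{-1/2})(1+2\eps),\qquad r_j\ge1-\eps(1+2/Q).$$
Keeping only these $j$ in \eqref{green}, we obtain, uniformly in these $n$,
$$s\eps n\,\Delta_n\ge\frac{1-e^{-\sqrt Q}}{(1+Q^{-1/2})(1+2/Q)}-o(1).$$
Summing over these $n\le n_N$, and letting first $N$ and then $Q$ tend to infinity, gives the asymptotics of $h(n_N)$. The choice $n_N=N$ gives that of $\theta$.

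Finally, $e^{-\lambda_1r}\le\P_N(H>r)\le Ne^{-s\eps r}$ for all $r$, because $b_n-d_n\le-s\eps n$. Hence $\lambda_1\ge s\eps$, and \eqref{var} yields $\operatorname{Var}_N(H)\le\theta/(s\eps)=o(\theta^2)$.

\paragraph{Part d)}
Here $M\le2Ns$ is bounded. As in the derivation of \eqref{tail}, $\Delta_n\le4N/(n(n-1))$ for $n-1\ge\max\{1,2M\}$, also when $m=0$. For the boundedly many remaining $n\ge2$ we have $d_n\ge1/N$ and $b_n=O(1/N)$. The recursion $d_n\Delta_n=1+b_n\Delta_{n+1}$ then gives $\Delta_n=O(N)$ by downward induction. This proves the first assertion.

The first expression for $w_j$ in \eqref{w} is valid for all $m,s>0$. It shows that $mw_j\le(2Ns)^{j-1}/j!$, and that $mw_j\to(2\alpha)^{j-1}/j!$ if $Nm\to0$. Since $h(1)=\sum_jw_j$, dominated convergence completes the proof. \qed

\end{document}
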